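\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title[When is the Igusa blowup normal?]
{When is the Igusa blowup of the\\ Satake compactification normal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1967 Igusa blew up the Satake compactification of $A_g(n)$, $n\ge3$,
along its boundary, and showed that the result is smooth for $g\le3$.
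Its normalization is the central cone compactification. We prove that
the blowup itself is normal if and only if $g\le4$. For $g\ge5$ it is
neither unibranch nor Cohen--Macaulay. For $g=5$ its non-normal locus
is a union of copies of $\bP^5$, attached to the regular matroid
$R_{10}$. For $g\ge9$ it has points with at least $2^{(g-5)(g-6)/2}$
analytic branches.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A_g(n)$ be the moduli space of complex principally polarized
abelian varieties with a level $n\ge3$ structure. Its Satake
compactification $A_g^*(n)$ is normal and projective, but for $g\ge2$
it is singular along the boundary. Igusa \cite{Igusa} proposed to
improve it by blowing up the reduced boundary. We denote this blowup
by $Y_g$. Is $Y_g$ again a normal variety?

Igusa proved that $Y_g$ is smooth for $g\le3$ and singular for
$g\ge4$. His analysis, based on central cones of quadratic forms, was
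a precursor of the theory of toroidal compactifications \cite{AMRT}.
In that language, the \emph{normalization} $X_g$ of $Y_g$ is the
toroidal compactification for the central cone fan, see
\cite{NamikawaBook}.

Later work has concentrated on $X_g$, and the name ``Igusa
compactification'' is used for both spaces. Hulek and Sankaran
\cite{HS} computed the nef cone in genus~$4$. Namikawa
\cite{Namikawa} conjectured that the Torelli map extends to a morphism
from the moduli of stable curves to the central cone compactification.
This is false for $g\ge9$ by \cite{AB}, and true for $g\le8$ by
\cite{Aetal}. To our knowledge, it has remained undecided for which
$g$ the normalization map $\nu\colon X_g\to Y_g$ is an isomorphism.
This is a question about the lattice points of Igusa's polyhedron of
quadratic forms, and not only about its dual fan.

We answer it for every $g$ and every $n\ge3$. The map $\nu$ is an
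isomorphism for $g\le4$. For $g\ge5$ it is not even injective, and
$Y_g$ is not Cohen--Macaulay (Corollary~\ref{cor:main}). In
particular, from genus $5$ on, Igusa's space is not a toroidal
compactification.

We also find the non-normal locus over all boundary strata of corank
at most~$5$ (Theorem~\ref{thm:locus}). It has codimension $10$, and it
comes from a single orbit of cones, that of the regular matroid
$R_{10}$. For $g=5$ its components are projective spaces $\bP^5$, each
doubly covered by a stratum of $X_5$. In higher corank we do not
determine the locus, but we show that the failure of normality gets
much worse: for $g\ge9$ some fibers of $\nu$ have at least
$2^{(g-5)(g-6)/2}$ points (Theorem~\ref{thm:many}).

To produce faces of Igusa's polyhedron we use a device of Alexeev and
Brunyate \cite{AB}. One prescribes a set of vectors, considers the
positive definite integral forms equal to $1$ on all of them, and
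studies these forms as root lattices. In \cite{AB} the issue is
whether such a form exists. Here we need to list all of them, and to
compute the lattice generated by their differences.

Section~\ref{sec:local} recalls the local description of $X_g$ and
$Y_g$. Section~\ref{sec:criteria} gives a criterion for non-normality
and a criterion for normality. In Section~\ref{sec:forms} we compute
the semigroups at all vertices of the polyhedron in rank $\le5$, and
in Section~\ref{sec:five} we deduce the main results.
Section~\ref{sec:many} constructs the points with many branches, and
Section~\ref{sec:remarks} contains some remarks and questions.

\section{The blowup near a boundary point}\label{sec:local}

We work over $\bC$ and fix $n\ge3$. Let $\cI$ be the ideal sheaf of
the reduced boundary of $A_g^*(n)$, so that $Y_g$ is the blowup of
$\cI$. A boundary point has \emph{corank} $r$ if it lies in a stratum
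isomorphic to $A_{g-r}(n)$. The material of this section is standard,
see \cite{Igusa, AMRT, NamikawaBook} and \cite[Ch.~IV--V]{FC}.

\medskip
{\bf The polyhedron.}
Let $V\simeq\bZ^r$, and let $M$ be the lattice of integer-valued
quadratic forms on $V$. For a form $f$ we put
$(u,v)_f=f(u+v)-f(u)-f(v)$. A vector $v\in V$ defines a linear
functional $v^2$ on $M$ by $\langle f,v^2\rangle=f(v)$.

Let $I\subset M$ be the set of positive definite forms, and let $Q$ be
its convex hull. The \emph{central cone fan} is the dual fan of $Q$:
a face $F$ corresponds to the cone $\sigma_F$ of functionals whose
minimum on $Q$ is attained on all of $F$. The face is bounded iff
$\sigma_F$ contains a positive definite tensor. We put
\[
  M_F=M\cap\operatorname{span}_{\bR}(F-F),\qquad
  M'_F=\langle\, q-q' \mid q,q'\in F\cap I\,\rangle\subset M_F.
\]
For a vertex $q_0$ of $Q$, let $S'=S'(q_0)$ be the semigroup generated
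by $I-q_0$, and let $S=S(q_0)=\sigma_{q_0}^\vee\cap M$ be its
saturation.

The group $\Gamma=\ker\big(\GL(V)\to\GL(V/nV)\big)$ is torsion free.
The stabilizer in $\GL(V)$ of a bounded face is finite, so $\Gamma$
acts freely on the set of bounded faces.

\medskip
{\bf The normalization.}
Fix a boundary point $\xi$ of corank $r$, and a small ball $\Delta$
around $\xi$ in its stratum. Let $B\to\Delta$ be the $r$-th fiber
power of the universal abelian variety. It carries a torsor under
$\Hom(M,\bC^*)$, and the functions of weight $q\in M$ on this torsor
are the sections of a line bundle $L_q$ on $B$. For $q\in I$, the
restriction of $L_q$ to the fiber $B_\xi$ is the $n$-th power of an
ample bundle. It is therefore very ample, and its sections extend to
nearby fibers.

Let $\cX\to B$ be the bundle of toric varieties defined by the central
cone fan. For each bounded face $F$, it has a stratum $O_F$ over
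$B_\xi$, which is a torsor under $\Hom(M_F,\bC^*)$. The fiber of $X_g$
over $\xi$ is $(\bigsqcup_F O_F)/\Gamma$, and near this fiber $X_g$ is
the quotient of an open subset of $\cX$ by a free action of $\Gamma$.
In particular, each $O_F$ injects into $X_g$. If $q_0$ is a vertex of
$F$ and $f\in S(q_0)$, then a function of weight $f$ is regular along
$O_F$, and it vanishes there if $f\notin M_F$.

\medskip
{\bf The ideal.}
The ideal $\cI$ is described by Fourier--Jacobi series:
\begin{enumerate}
\item Every $H\in\cI_\xi$ has an expansion
  $H=\sum_{q\in I}\vartheta_q$, where $\vartheta_q$ is a section of
  $L_q$.
\item For every $q\in I$ and every section $\vartheta$ of $L_q$, the
  series $H_\vartheta=\sum_{\gamma\in\Gamma}\gamma^*\vartheta$
  converges to an element of $\cI_\xi$.
\end{enumerate}
Let $x\in O_F$, let $q_0$ be a vertex of $F$, and let $\vartheta_0$ be
a section of $L_{q_0}$ which is nonzero at the image of $x$ in $B$.
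Then $\vartheta_0$ generates the pullback of $\cI$ at $x$. If
$H_1,\dots,H_l$ generate $\cI_\xi$, then $\nu(x)$ is the point over
$\xi$ with homogeneous coordinates $(H_i/\vartheta_0)(x)$.

\section{Criteria for normality}\label{sec:criteria}

Recall that the analytic branches of $Y_g$ at a point $y$ are in
bijection with $\nu^{-1}(y)$.

\begin{theorem}[Criterion for non-normality]\label{thm:branches}
  Let $F$ be a bounded face. Then $Y_g$ has at least $[M_F:M_F']$
  branches at every point of $\nu(O_F)$.
\end{theorem}
\begin{proof}
  The finite group $K=\Hom(M_F/M'_F,\bC^*)$ acts freely on $O_F$. For
  $H\in\cI_\xi$, the restriction of $H/\vartheta_0$ to $O_F$ is
  $\sum_{q\in F\cap I}\vartheta_q/\vartheta_0$. Each term has weight
  $q-q_0\in M'_F$, so it is $K$-invariant. Hence $\nu$ is constant on
  the $K$-orbits.
\end{proof}

The opposite direction requires more care, since we have at our
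disposal only the orbit sums $H_\vartheta$ and not their individual
terms. We separate the terms by a variant of Minkowski's lemma.

\begin{lemma}\label{lem:minkowski}
  Let $q\in I$ and $\gamma\in\Gamma$. Suppose that the vectors
  $v\in V$ with $q(v)\le2$ and $q(\gamma v)\le2$ span $V_\bR$. Then
  $\gamma=1$.
\end{lemma}
\begin{proof}
  For such a vector, the triangle inequality gives
  $q(\gamma v-v)\le8$. But $\gamma v-v\in nV$, and $q\ge n^2\ge9$ on
  the nonzero vectors of $nV$. So $\gamma v=v$.
\end{proof}

\begin{definition}\label{def:admissible}
  Let $q_0$ be a vertex of $Q$. Its \emph{roots} are the vectors
  $v\in V$ with $q_0(v)=1$. A finite set $G\subset I-q_0$ generating
  the semigroup $S'$ is \emph{admissible} if:
  \begin{enumerate}
  \item Every $f\in G$ is at most $1$ on every root.
  \item For every bounded face $F\ni q_0$, and every $q'\in I$ of the
    form $q'=q_0+f_1+h$ with $f_1\in G\cup\{0\}$ and
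    $h\in S\cap M_F$, the roots $v$ with $q'(v)\le2$ span $V_\bR$.
  \end{enumerate}
\end{definition}

\begin{theorem}[Criterion for normality]\label{thm:normal}
  Let $F$ be a bounded face, and let $q_0$ be a vertex of $F$ which
  has an admissible set $G$. Suppose that $f_F+S\subset S'$ for some
  $f_F\in S'\cap M_F$. Then $Y_g$ is normal at every point of
  $\nu(O_F)$.
\end{theorem}
\begin{proof}
  We first prove a congruence which holds for an \emph{arbitrary}
  bounded face $F'\ni q_0$. Let $x\in O_{F'}$, and choose
  $\vartheta_0$ as in Section~\ref{sec:local}. Let $f\in G\cup\{0\}$,
  and let $\vartheta$ be a section of $L_{q_0+f}$. We claim that
  \begin{equation}\label{eq:congruence}
    H_\vartheta/\vartheta_0\equiv\vartheta/\vartheta_0
    \pmod{\fm_x^2}.
  \end{equation}
  Indeed, let $\gamma\ne1$ and $q'=(q_0+f)\circ\gamma$. Write
  $q'-q_0$ as a sum of elements of $G$. If at most one summand were
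  outside $M_{F'}$, then by admissibility both $q_0+f$ and $q'$ would
  be at most $2$ on a spanning set of roots, contradicting
  Lemma~\ref{lem:minkowski}. So at least two summands are outside
  $M_{F'}$, and every function of weight $q'-q_0$ lies in $\fm_x^2$.
  This proves \eqref{eq:congruence}.

  In particular, $H_{\vartheta_0}$ generates the pullback of $\cI$ at
  $x$, and hence at $\nu(x)$. So the functions
  $H_\vartheta/H_{\vartheta_0}$ are regular on $Y_g$ at $\nu(x)$, and
  they are congruent to $\vartheta/\vartheta_0$ modulo $\fm_x^2$.

  Now let $x\in O_F$. Trivializing the torsor near the image of $x$ in
  $B$, write $x=(b,t)$ with $b\in B$ and
  $t\in\operatorname{Spec}\bC[S]$. The monomial of weight $f_F$ does
  not vanish at $t$, and the rings $\bC[S']$ and $\bC[S]$ become equal
  after it is inverted. Therefore the monomials with weights in $G$
  define an immersion at $t$, and separate $t$ from all other points
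  of $\operatorname{Spec}\bC[S]$.

  The coordinates on $\Delta$ are functions on $A_g^*(n)$ near $\xi$.
  Together with the ratios $\vartheta/\vartheta_0$ for $f=0$, they
  define an immersion of $B$ at $b$, because $L_{q_0}$ is very ample
  on $B_\xi$. For each $f\in G$, some section of $L_{q_0+f}$ is
  nonzero at $b$. So by \eqref{eq:congruence} the map $\nu$ is
  injective on the Zariski tangent space at $x$.

  Suppose that $\nu(x')=\nu(x)$, where $x'\in O_{F'}$. Then
  $H_{\vartheta_0}$ generates the pullback of $\cI$ at $x'$. So one of
  its terms $\gamma^*\vartheta_0$ has weight in $F'$ and is nonzero at
  the image of $x'$ in $B$. Replacing $x'$ by a $\Gamma$-translate, we
  may assume that this term is $\vartheta_0$. Then
  \eqref{eq:congruence} applies at both points, and all the ratios
  $\vartheta/\vartheta_0$ take the same values at $x$ and $x'$. Those
  with $f=0$ show that $x'$ lies over $b$. Those with $f\in G$ then
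  show that $x'=x$.

  Thus the finite map $\nu$ is a closed embedding over a neighborhood
  of $\nu(x)$. It is surjective and $Y_g$ is reduced, so it is an
  isomorphism there.
\end{proof}

\section{The semigroups of root forms}\label{sec:forms}

Let $V$ be an irreducible root lattice of type $A$ or $D$, with the
form $q_0(x)=\frac12|x|^2$.

\begin{lemma}\label{lem:roots}
  A real quadratic form $f$ on $V$ is determined by its values on the
  roots, and $f\in M$ iff these values are integers.
\end{lemma}
\begin{proof}
  The simple roots form a basis of $V$, and their sum along any path
  in the Dynkin diagram is a root. For adjacent simple roots
  $\alpha,\beta$, the number $(\alpha,\beta)_f$ is by definition an
  integral combination of values on roots. For nonadjacent ones, let
  $\rho$ be the sum of the simple roots strictly between them. Then
  \[
    (\alpha,\beta)_f=f(\alpha+\rho+\beta)-f(\alpha+\rho)
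    -f(\rho+\beta)+f(\rho).\qedhere
  \]
\end{proof}

Every element of $I-q_0$ is nonnegative on the roots. By the lemma,
$q_0$ is the only point of $Q$ which equals $1$ on all of them. So
$q_0$ is a vertex.

\begin{lemma}\label{lem:A}
  For $V=A_r$ one has $S'=S$. The cone $\sigma_{q_0}$ is spanned by
  the squares of the roots, and $S$ is generated by a set
  $G\subset I-q_0$ of forms with values $0,1$ on the roots.
\end{lemma}
\begin{proof}
  Write $V=\{x\in\bZ^{r+1}\mid\sum x_i=0\}$ and let
  $G=\{-x_ix_j\mid i<j\}$. The form $-x_ix_j$ equals $1$ on
  $\pm(e_i-e_j)$ and vanishes on the other roots. So $G$ generates the
  semigroup of all $f\in M$ which are nonnegative on the roots.
  Finally,
  $q_0-x_ix_j=\frac12\big((x_i-x_j)^2+\sum_{k\ne i,j}x_k^2\big)$ is
  positive definite on $V$.
\end{proof}

Now let $V=D_r=\{x\in\bZ^r\mid\sum x_i\text{ even}\}$, with $r=4$ or
$5$. For a form $f$ put
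\[
  c_i=2f(e_i),\qquad f_{ij}^\pm=f(e_i\pm e_j).
\]
The only relations among these numbers are
$f_{ij}^++f_{ij}^-=c_i+c_j$. If $f\in M$, then the vector $c=(c_i)$
lies in $\bZ^r$ or in $(\bZ+\frac12)^r$.

If $f\in M$ is nonnegative on the roots, we view it as a signed
multigraph on $\{1,\dots,r\}$, with $f_{ij}^+$ positive and $f_{ij}^-$
negative edges between $i$ and $j$. Addition of forms corresponds to
taking the union of the edges.

\begin{definition}
  A \emph{star} at $k$ has one edge, of either sign, on each pair
  containing $k$. A \emph{clique} omitting $k$ has one edge, of either
  sign $s_{ij}$, on each pair not containing $k$. The corresponding
  forms are
  \[
    \tfrac12x_k\Big(x_k+\sum_{j\ne k}\pm x_j\Big)
    \quad\text{and}\quad
    \tfrac14\Big(\sum_{i\ne k}x_i^2-x_k^2\Big)
    +\tfrac12\sum_{\substack{i<j\\ i,j\ne k}}s_{ij}x_ix_j .
  \]
  A clique is \emph{bad} if $r=5$ and $s_{ij}=-\eps_i\eps_j$ for some
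  signs $\eps_i$. Otherwise it is \emph{good}. We let $G$ be the set
  of stars and good cliques.
\end{definition}

For a star at $k$, the vector $c$ is the $k$-th unit vector. For a
clique omitting $k$, it is the vector $c^{(k)}$ with $k$-th entry
$-\frac12$ and all other entries $\frac12$. Two distinct bad cliques
omitting $k$ differ on a cut of the complete graph $K_4$, and so on at
least three pairs.

\begin{lemma}\label{lem:G}
  One has $G\subset I-q_0$.
\end{lemma}
\begin{proof}
  These forms are integral by Lemma~\ref{lem:roots}. For a star and a
  clique respectively,
  \begin{align*}
    q_0+f&=\frac{9-r}8\,x_k^2
           +\frac12\sum_{j\ne k}\Big(x_j\pm\frac{x_k}2\Big)^2,\\
    4(q_0+f)&=x_k^2+(5-r)\sum_{i\ne k}x_i^2
           +\sum_{\substack{i<j\\ i,j\ne k}}(x_i+s_{ij}x_j)^2 .
  \end{align*}
  The first form is positive definite, and so is the second unless the
  clique is bad.
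\end{proof}

Let $f\in M$ be nonnegative on the roots. Since $c_i+c_j\ge0$ for
$i\ne j$, exactly one of the following holds:
\begin{enumerate}
\item[(a)] $c\in\bZ_{\ge0}^r$.
\item[(b)] $c\in(\bZ_{\ge0}+\frac12)^r$. Then
  $c-c^{(k)}\in\bZ^r_{\ge0}$ for every $k$.
\item[(c)] $c_k=-m/2$ for some $k$ and some integer $m\ge1$. Then
  $c-mc^{(k)}\in\bZ_{\ge0}^r$.
\end{enumerate}
In case (a), the edges can be distributed into stars, $c_i$ of them at
each $i$. In case (b), removing any clique contained in $f$ leads to
case (a). In case (c), each pair not containing $k$ has at least $m$
edges, and removing any $m$ cliques omitting $k$ leads to case (a).
For $r=4$ all cliques are good, so we obtain:

\begin{corollary}\label{cor:D4}
  For $V=D_4$ one has $S'=S$. This semigroup is generated by $G$, and
  $\sigma_{q_0}$ is spanned by the squares of the roots.
\end{corollary}

For $r=5$ there are additional inequalities. Fix $k$ and signs
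$\eps=(\eps_i)_{i\ne k}$. Let $R=R(k,\eps)$ consist of the eight roots
$e_k\pm e_j$ and the six roots $\eps_ie_i+\eps_je_j$, where
$i,j\ne k$. Put
\[
  w=\sum_{i\ne k}\eps_ie_i\in V,\qquad
  b=b(k,\eps)=\frac12\Big(w^2+\sum_{v\in R}v^2\Big),\qquad
  u_\eps(f)=\sum_{\substack{i<j\\ i,j\ne k}}f(\eps_ie_i+\eps_je_j).
\]
A clique $f$ omitting $k$ is bad iff $u_\eps(f)=0$ for some $\eps$.
For any form $f$, expanding the definitions gives
\begin{equation}\label{eq:b}
  f(w)=u_\eps(f)-\sum_{i\ne k}c_i,\qquad
  \langle f,b\rangle=2c_k+u_\eps(f).
\end{equation}
Thus $b$ is integral on $M$. On $I$ it is at least $15/2$, and hence at
least $8=\langle q_0,b\rangle$. So $b\in\sigma_{q_0}$.

\begin{definition}
  For $\eps\in\{\pm1\}^5$, let $F_\eps$ be the face of $Q$ consisting
  of the forms which equal $1$ on the ten roots
  $\eps_ie_i+\eps_je_j$. We call the $\GL(5,\bZ)$-translates of these
  faces \emph{$R_{10}$-faces}. A \emph{hole} is a form $f\in M$ with
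  $c\in(\bZ_{\ge0}+\frac12)^5$ which vanishes on these ten roots for
  some $\eps$.
\end{definition}

The name comes from the fact that the ten vectors $e_i+e_j$ represent
the regular matroid $R_{10}$. All the $R_{10}$-faces are equivalent
under $\GL(5,\bZ)$.

\begin{lemma}\label{lem:simplex}
  The face $F=F_\eps$ is a $5$-dimensional simplex. Its only lattice
  points are its six vertices, and $[M_F:M'_F]=2$. No hole belongs to
  $S'$.
\end{lemma}
\begin{proof}
  A form $f$ vanishing on the ten roots is determined by $c$, and its
  values on the remaining roots are $c_i+c_j$. By
  Lemma~\ref{lem:roots}, it is integral iff
  $c\in\bZ^5\cup(\bZ+\frac12)^5$.

  Suppose that $q_0+f\in I$. For each $k$, apply \eqref{eq:b} to the
  restriction of $\eps$; here $u_\eps(f)=0$. The inequality
  $\langle f,b\rangle\ge0$ gives $c_k\ge0$. Since $q_0(w)=2$, the
  inequality $(q_0+f)(w)\ge1$ gives $\sum_{i\ne k}c_i\le1$. As this
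  holds for every $k$, the vector $c$ is zero or a unit vector.
  Conversely, the five unit vectors correspond to stars, and they
  occur by Lemma~\ref{lem:G}. So $F$ is a simplex with
  \[
    M'_F=\bZ^5\ \subset\ M_F=\bZ^5\cup(\bZ+\tfrac12)^5 .
  \]
  If a sum of elements of $I-q_0$ vanishes on the ten roots, then so
  does every summand. Its vector $c$ is therefore integral, and the
  sum is not a hole.
\end{proof}

It turns out that the holes are the only obstruction.

\begin{theorem}\label{thm:D5}
  For $V=D_5$, the cone $\sigma_{q_0}$ is spanned by the squares of
  the roots and the elements $b(k,\eps)$. The semigroup $S'$ is
  generated by $G$, and $S\setminus S'$ is the set of holes.
\end{theorem}
\begin{proof}
  Let $S^\sharp$ be the set of $f\in M$ which are nonnegative on the
  roots and on all $b(k,\eps)$. It contains $S$ and the holes. We will
  show that every $f\in S^\sharp$ which is not a hole is a sum of
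  elements of $G$. Since twice a hole is a sum of stars, this gives
  $S^\sharp=S$, and the theorem follows from Lemmas~\ref{lem:G}
  and~\ref{lem:simplex}. Case (a) has already been settled.

  In case (b), it suffices to find one good clique contained in $f$.
  Every pair carries at least one edge. Suppose that all the cliques
  in $f$ are bad. Then no pair carries edges of both signs, since two
  bad cliques cannot differ on just one pair. So each pair has a
  well-defined sign $s_{ij}$. Every triangle lies in a bad clique, so
  the product of its signs is $-1$. It follows that
  $s_{ij}=-\eps_i\eps_j$ for some $\eps\in\{\pm1\}^5$, and $f$ is a
  hole.

  In case (c), consider the part of the multigraph on the four
  vertices other than $k$. Each of its six pairs has at least $m$
  edges. The number $u_\eps$ counts, on each pair, the edges of one of
  the two signs. By \eqref{eq:b},
  \begin{equation}\label{eq:u}
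    u_\eps\ge m\quad\text{for all }\eps.
  \end{equation}

  We first delete edges, preserving \eqref{eq:u}, until each pair has
  exactly $m$ of them. Suppose that a pair has more than $m$ edges. If
  they all have the same sign, then any $u_\eps$ which counts them
  exceeds $m$, and we can delete one. Suppose that both signs occur
  and that no edge of this pair can be deleted. Then
  $u_\eps=u_{\eps'}=m$ for some $\eps,\eps'$ which count opposite
  signs on this pair. They must then count opposite signs on at least
  three pairs. So $u_\eps+u_{\eps'}\ge3m$, a contradiction.

  Next, divide the remaining edges into $m$ cliques, with as few bad
  ones as possible. Suppose that one of them, $f'$, is bad, say
  $u_\eps(f')=0$. By \eqref{eq:u}, another one, $f''$, has
  $u_\eps(f'')\ge2$. So $f'$ and $f''$ differ on at least two pairs.
  Exchanging their edges on either of two such pairs makes $f'$ good.
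  The two resulting modifications of $f''$ differ on exactly two
  pairs, so at least one of them is good. This lowers the number of
  bad cliques, a contradiction.

  Thus $f$ contains $m$ edge-disjoint good cliques omitting $k$, and
  removing them leaves a sum of stars.
\end{proof}

We finish by recalling why there are no other vertices in low rank.

\begin{lemma}\label{lem:vertices}
  For $r\le5$, every vertex of $Q$ is $\GL(r,\bZ)$-equivalent to the
  form $A_r$, $D_4$ or $D_5$.
\end{lemma}
\begin{proof}
  By Voronoi \cite{Voronoi}, every positive definite tensor lies in
  the cone spanned by the squares of the minimal vectors of some
  perfect form. By Korkine and Zolotarev \cite{KZ}, see also
  \cite{CS}, the perfect forms of rank $\le5$ are $A_r$, $D_4$, $D_5$
  and $A_5^{+3}$. For a root form $q_0$, this cone is contained in
  $\sigma_{q_0}$.

  The minimal vectors of $A_5^{+3}$ are the $15$ pairs
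  $\pm(y_i+y_j)$, where $y_1,\dots,y_6$ span $\bR^5$ and have sum
  zero. They generate the lattice, and the symmetric group on six
  letters permutes the pairs transitively. Take $k=5$ and
  $\eps=(1,1,1,1)$, and put
  \[
    y_j=e_j-w/2\ \ (j\le4),\qquad y_5=w/2+e_5,\qquad y_6=w/2-e_5.
  \]
  This identifies the minimal vectors with $\pm(R\cup\{w\})$, and the
  lattice with the group $D_5$. The cone on the $15$ squares is
  covered by the $15$ cones spanned by $b$ and $14$ of the squares.
  These are all equivalent, and one of them lies in $\sigma_{q_0}$.

  Hence every positive definite functional attains its minimum on $Q$
  at a root form. Each vertex is the unique minimizer of such a
  functional, and the lemma follows.
\end{proof}

\section{The blowup in corank at most five}\label{sec:five}

\begin{lemma}\label{lem:admissible}
  The sets $G$ constructed for $A_r$, $D_4$ and $D_5$ are admissible.
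\end{lemma}
\begin{proof}
  Condition (1) of Definition~\ref{def:admissible} is clear. Let $F$
  and $q'=q_0+f_1+h$ be as in (2). The cone $\sigma_F$ is a face of
  $\sigma_{q_0}$, and $h$ vanishes on it.

  Suppose that $\sigma_F$ is spanned by squares of roots. Since $F$ is
  bounded, these roots span $V_\bR$. On each of them
  $q'=q_0+f_1\le2$, as required.

  Otherwise $V=D_5$, and $\sigma_F$ contains some $b=b(k,\eps)$. Then
  $\langle h,b\rangle=0$ and $q'(w)\ge1$ give
  \begin{equation}\label{eq:h}
    \sum_{v\in R}h(v)=-h(w)\le1+f_1(w).
  \end{equation}
  The terms on the left are nonnegative integers. By \eqref{eq:b}, we
  have $f_1(w)\le4$ if $f_1$ is a clique omitting $k$, and
  $f_1(w)\le2$ in all other cases.

  If $h$ is nonzero on at least five roots of $R$, then \eqref{eq:h}
  forces $h\le1$ on $R$, and $f_1$ is a clique omitting $k$. So
  $q'\le2$ on the eight roots $e_k\pm e_j$, and these span $V_\bR$.

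  If not, then $q'\le2$ on at least ten roots of $R$. It remains to
  see that a hyperplane $\sum a_ix_i=0$ contains at most nine of them.
  We may assume that all $\eps_i=1$. Suppose that $a_k\ne0$. Then the
  hyperplane contains at most four of the roots $e_k\pm e_j$, and it
  contains none of them if it contains all six $e_i+e_j$. Suppose that
  $a_k=0$. According to whether one, two, or more of the $a_j$ are
  nonzero, the hyperplane misses at least $5$, $8$, or $6$ roots of
  $R$.
\end{proof}

\begin{theorem}\label{thm:locus}
  Let $\xi\in A_g^*(n)$ be a boundary point of corank $r\le5$, and let
  $F$ be a bounded face of the corresponding polyhedron.
  \begin{enumerate}
  \item If $r\le4$, or if $r=5$ and $F$ is not contained in an
    $R_{10}$-face, then $Y_g$ is normal along $\nu(O_F)$.
  \item If $r=5$ and $F$ is contained in an $R_{10}$-face, then $Y_g$
    is non-normal at every point of $\nu(O_F)$. If $F$ is itself an
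    $R_{10}$-face, there are at least two branches at these points.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Choose a vertex $q_0$ of $F$. By Lemmas~\ref{lem:vertices}
  and~\ref{lem:admissible} it has an admissible set, so we only need
  the element $f_F$ of Theorem~\ref{thm:normal}. For $A_r$ and $D_4$
  take $f_F=0$. For $D_5$ take $f_F=\sum_{q\in F\cap I}(q-q_0)$. For
  each $\eps$ we have $F\not\subset F_\eps$, so $f_F$ is positive on
  one of the ten roots $\eps_ie_i+\eps_je_j$. Hence $f_F+S$ contains
  no holes, and it lies in $S'$ by Theorem~\ref{thm:D5}.

  (2) For an $R_{10}$-face, combine Theorem~\ref{thm:branches} and
  Lemma~\ref{lem:simplex}. The strata of its faces lie in the closure
  of its stratum, and the non-normal locus is closed.
\end{proof}

\begin{corollary}\label{cor:main}
  For any level $n\ge3$, the following conditions are equivalent:
  \begin{enumerate}
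  \item $Y_g$ is normal.
  \item $Y_g$ has a single analytic branch at every point.
  \item $Y_g$ is Cohen--Macaulay.
  \item $g\le4$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  If $g\le4$, then $Y_g=X_g$ by Theorem~\ref{thm:locus}(1). It is
  locally isomorphic to a normal toric variety, so it is
  Cohen--Macaulay by \cite{Hochster}.

  If $g\ge5$, there are boundary points of corank $5$, and conditions
  (1) and (2) fail by Theorem~\ref{thm:locus}(2). The cone of an
  $R_{10}$-face has dimension $15-5=10$. So over the open subset of
  $A_g^*(n)$ of points of corank $\le5$, the non-normal locus is
  nonempty and has codimension $10$. This part of $Y_g$ is therefore
  regular in codimension $1$ without being normal. By Serre's
  criterion it is not $S_2$, and (3) fails.
\end{proof}

\begin{corollary}\label{cor:P5}
  Every irreducible component of the non-normal locus of $Y_5$ is
  isomorphic to $\bP^5$. The closed stratum of the corresponding
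  $R_{10}$-face in $\cX$ maps to it as the double cover
  $y^2=z_0z_1\cdots z_5$.
\end{corollary}
\begin{proof}
  The components are the images of these closed strata. They lie over
  the $0$-dimensional cusps, where $B$ is a point. The six vertices of
  an $R_{10}$-face $F$ are equal to $1$ on a common spanning set. By
  Lemma~\ref{lem:minkowski}, the orbit sum of each vertex has only one
  term with weight in $F$. So $\cI_\xi$ restricts on $\overline O_F$
  to exactly the span of these six monomials $z_0,\dots,z_5$, and the
  image is a linear $\bP^5$. The extension $M'_F\subset M_F$ of
  Lemma~\ref{lem:simplex} adjoins the square root of
  $z_1\cdots z_5/z_0^5$.
\end{proof}

\section{Points with many branches}\label{sec:many}

\begin{theorem}\label{thm:many}
  Let $g\ge9$. Over every $0$-dimensional cusp there are points at
  which $Y_g$ has at least $2^{(g-5)(g-6)/2}$ analytic branches.
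\end{theorem}
\begin{proof}
  Put $m=g-5$ and write
  $V=D_5\oplus\bZ\alpha_1\oplus\dots\oplus\bZ\alpha_m$ as an abelian
  group. Let $\delta=e_1-e_2\in D_5$. Let $\Sigma$ consist of the
  roots of $D_5$ and the vectors $\alpha_i$, $\delta-\alpha_i$. The
  forms in $Q$ which equal $1$ on $\Sigma$ make up a face $F$, and it
  is bounded since $\Sigma$ spans. We find its lattice points.

  Let $q\in F\cap I$. As in \cite{AB}, $(V,(\ ,\ )_q)$ is a root
  lattice, since it is even, positive definite, and generated by
  vectors of square $2$. The form is the standard one on $D_5$ by
  Lemma~\ref{lem:roots}, and $(\alpha_i,\delta)_q=1$. So the root
  lattice is irreducible. It contains $D_5$ and has rank $\ge9$, so it
  is $D_g$. After a signed permutation of the coordinates, the
  embedding $D_5\subset D_g$ is the standard one.

  The root $\alpha_i$ is not in the span of $D_5$ and has product $1$
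  with $\delta$. Hence
  \[
    \alpha_i=e_1\pm e_{l(i)}\quad\text{or}\quad
    \alpha_i=-e_2\pm e_{l(i)},\qquad l(i)>5.
  \]
  The indices $l(i)$ are distinct, because the $\alpha_i$ are linearly
  independent modulo $D_5$. Conversely, each of the $2^m$ ways to
  choose between the two alternatives defines a form in $F\cap I$.

  Consider the integral linear functions on $M$
  \[
    t_i(f)=(\alpha_i,e_1+e_3)_f,\qquad
    p_{ij}(f)=(\alpha_i,\alpha_j)_f\quad(i<j).
  \]
  We have $t_i(q)=1$ in the first alternative and $t_i(q)=0$ in the
  second. Moreover,
  \[
    p_{ij}=1-t_i-t_j+2t_it_j\quad\text{on }F\cap I.
  \]
  So the homomorphism
  $\kappa=(p_{ij}+t_i+t_j)_{i<j}\colon M_F\to(\bZ/2)^{\binom m2}$
  vanishes on $M'_F$.

  On $F\cap I$, all entries of the Gram matrix other than the $p_{ij}$
  are affine functions of the $t_i$. The functions $1,t_i,t_it_j$ are
  linearly independent on $\{0,1\}^m$. Hence the $t_i$ and $p_{ij}$
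  are independent coordinates on the affine span of $F$. In
  particular, $M_F$ contains the integral forms $a_ia_j$, where $a_i$
  is the coordinate of $\alpha_i$ on $V$. These map to the standard
  basis under $\kappa$. Thus $[M_F:M'_F]\ge2^{\binom m2}$, and
  Theorem~\ref{thm:branches} applies.
\end{proof}

\section{Concluding remarks and questions}\label{sec:remarks}

\subsection{Cubic threefolds}
By Gwena \cite{Gwena}, the matroid $R_{10}$ describes the degeneration
of intermediate jacobians at the Segre cubic. So the first non-normal
points of the Igusa blowup occur on strata which are already
distinguished geometrically. It would be interesting to have a modular
description of the involution in Corollary~\ref{cor:P5}.

\subsection{Cut polytopes}
The functions $t_i$ and $1-p_{ij}$ identify the face in
Theorem~\ref{thm:many} with the cut polytope of the complete graph
$K_{g-4}$. The homomorphism $\kappa$ expresses the familiar fact that a
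cut meets every triangle in an even number of edges.

\subsection{Higher corank}
Theorem~\ref{thm:locus} relies on the short list of vertices of $Q$ in
rank $\le5$. We do not know the non-normal locus over the strata of
corank $\ge6$. In particular, we do not know whether $Y_g$ is regular
in codimension $1$ for all $g$. By Theorem~\ref{thm:branches}, a
bounded facet with $M'_F\ne M_F$ would show that it is not.

\end{document}
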